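\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Hölder theorem for the two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

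\begin{abstract}
A group of homeomorphisms acts freely if only the identity has a fixed point. By Hölder's theorem, a group acting freely on the circle is abelian. We prove that a group of orientation-preserving homeomorphisms of $\T^2$ that acts freely and preserves a probability measure is metabelian. Free metabelian groups admit such actions, and the invariant measure cannot be dispensed with.
\end{abstract}

\maketitle

\section{Introduction}

A group $G$ of homeomorphisms \emph{acts freely} if no element other than the identity has a fixed point. A basic theorem of one-dimensional dynamics, going back to Hölder, says that a group acting freely on the line or on the circle is abelian (see \cite[\S2.2]{Nav}). Among closed orientable surfaces, only the torus $\T^2=\R^2/\Z^2$ carries free actions of infinite groups (Remark~\ref{rem:surfaces}). So the corresponding problem in dimension two is the following:

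\begin{question}[Hölder's problem for the torus]\label{q:main}
Let $G$ be a group of homeomorphisms acting freely on $\T^2$. Must $G$ be solvable? Must it be solvable if it is amenable or, more generally, if it preserves a probability measure?
\end{question}

Commutativity is too much to ask for. If $1,\alpha,\beta$ are rationally independent, the maps $(x,y)\mapsto(x+\alpha,y+x)$ and $(x,y)\mapsto(x+\beta,y)$ generate a free action of the Heisenberg group.

We have not found Question~\ref{q:main} stated in print, and we know of answers in only two cases. The first is that of area-preserving groups. Franks \cite{Fra}, extending a theorem of Conley and Zehnder \cite{CZ}, showed that an area-preserving homeomorphism homotopic to the identity with zero mean rotation vector has a fixed point. The second is that of periodic groups preserving a probability measure, treated by Guelman and Liousse \cite{GL} and, on tori of every dimension, by Hurtado, Kocsard and Rodríguez-Hertz \cite{HKR}. In both cases the point is that the mean rotation vector is an injective homomorphism on the elements homotopic to the identity.

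For a general invariant measure this homomorphism has a kernel. For instance, a homeomorphism may rotate two parallel circles by opposite irrational angles, with all other orbits running from one circle to the other. It generates a free action, and it preserves a measure with zero mean rotation vector. Our task is to control this kernel.

The main result of this article is the following:

\begin{theorem}\label{thm:main}
Let $G$ be a group of orientation-preserving homeomorphisms of $\T^2$ that acts freely and preserves a Borel probability measure. Then $G$ is metabelian.
\end{theorem}

We assume nothing about finite generation, differentiability or the support of the measure. Since virtually solvable groups are amenable, we get:

\begin{corollary}\label{cor:main}
For a group $G$ of homeomorphisms acting freely on $\T^2$, the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ preserves a Borel probability measure;
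\item $G$ is amenable;
\item $G$ has a metabelian subgroup of index at most two.
\end{enumerate}
\end{corollary}

In particular, by the Milnor--Wolf theorem, no group of intermediate growth acts freely on $\T^2$.

Behind Theorem~\ref{thm:main} lies a statement about the plane, whose conclusion is exactly that of Hölder. For free actions on the plane in general, see Le Roux \cite{LR}.

\begin{theorem}\label{thm:plane}
Let $\cN$ be a group of homeomorphisms of $\R^2$ commuting with the integer translations. Suppose that the induced action on $\T^2$ preserves a probability measure $\mu$, and that $\int_{\T^2}(F-\id)\,d\mu=0$ for every $F\in\cN$. If $\cN$ acts freely on $\R^2$, then $\cN$ is abelian.
\end{theorem}

The last result shows that Theorem~\ref{thm:main} is sharp, and completes the answer to Question~\ref{q:main}.

\begin{theorem}\label{thm:examples}
The following groups act freely on $\T^2$ by homeomorphisms homotopic to the identity:
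\begin{enumerate}[(i)]
\item for every $k\geq1$, the wreath product $\Z^k\wr\Z^k$, and hence the free metabelian group of rank $k$;
\item the free group of rank two, by real-analytic diffeomorphisms.
\end{enumerate}
\end{theorem}

Part (ii) is a simple observation about the Hopf torus, and we claim no novelty for it. We do not know whether every free action without an invariant measure contains a non-abelian free subgroup. For diffeomorphisms, this is a case of a conjecture of Ghys (see \cite{Fis}).

\subsection{Outline of the paper}

In \S\ref{sec:prelim} we set up the notation and state the results of plane topology that we use.

As in \cite{GL,HKR}, the proof of Theorem~\ref{thm:main} concentrates on the kernel of the mean rotation vector. Let $F$ be the lift with zero mean of a non-trivial element of this kernel. In \S\ref{sec:twist} we use Le Calvez's transverse foliation to divide the support of the measure into parallel layers. Each layer drifts in one of two opposite directions, and both directions occur. Between opposite layers we find an invariant open annulus whose two circles of prime ends rotate in opposite senses.

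In \S\ref{sec:linked} we show that if two such annuli cross, then a product of high powers of the corresponding maps has a fixed point. The mechanism is that of linked twist maps \cite{Dev} and topological horseshoes \cite{KY}. The new difficulty is that our annuli may have wild boundaries and need not be bounded.

So, in a free action, an element with no flux across the layers must preserve each of them. Restricting the measure to the layers that drift in one direction then gives a new homomorphism to $\R^2$, which does not vanish on $F$. This is done in \S\ref{sec:proof}, where Theorems~\ref{thm:main} and~\ref{thm:plane} are proved. Finally, \S\ref{sec:examples} contains the proof of Theorem~\ref{thm:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lifts and mean rotation vectors}

We write $x,y$ for the coordinates of $\R^2$, and $T,S$ for the translations by $(1,0)$ and $(0,1)$. Let $\A:=\R^2/\langle T\rangle$. The preimage in $\R^2$ of a set $X\subset\A$ is denoted by $\wt X$. A measure $\mu$ on $\T^2$ lifts to an $S$-invariant measure $\hat\mu$ on $\A$.

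Let $\cH$ be the group of homeomorphisms of $\R^2$ commuting with $T$ and $S$. Its elements preserve orientation. An element $F\in\cH$ induces homeomorphisms $f$ of $\T^2$ and $\hat f$ of $\A$, and we regard $\Delta_F:=F-\id=(\Delta_F^1,\Delta_F^2)$ as a function on $\T^2$ or on $\A$. Given a probability measure $\mu$ on $\T^2$, let $\cH_\mu$ consist of those $F$ for which $f$ preserves $\mu$. The \emph{mean rotation vector}
\[
\rho_\mu(F):=\int_{\T^2}\Delta_F\,d\mu
\]
defines a homomorphism $\rho_\mu\colon\cH_\mu\to\R^2$.

A lift of an arbitrary homeomorphism $g$ of $\T^2$ has the form $M=A_M+P_M$, where $A_M$ is an integer matrix and $P_M$ is $\Z^2$-periodic. Integrating the identity $MF-M=A_M\Delta_F+P_M\circ F-P_M$ gives
\begin{equation}\label{eq:conj}
\rho_{g_*\nu}(MFM^{-1})=A_M\,\rho_\nu(F),\qquad\forall F\in\cH_\nu .
\end{equation}

The second coordinate of $\rho_\mu$ has the following familiar interpretation as a flux.

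\begin{lemma}\label{lem:flux}
Let $F\in\cH_\mu$, and let $E\subset\A$ be a Borel set such that $\{y\le -r\}\subset E\subset\{y\le r\}$ for some $r>0$. Then
\[
\int_{\T^2}\Delta^2_F\,d\mu=\hat\mu\big(\hat f(E)\setminus E\big)-\hat\mu\big(E\setminus \hat f(E)\big).
\]
\end{lemma}

\begin{proof}
Put $k(z):=\sum_{j\ge1}1_{\A\setminus E}(S^{-j}z)-\sum_{j\ge0}1_E(S^jz)$. Then $k\circ S=k+1$, so $k-y$ is a bounded function on $\T^2$. Hence $\Delta_F^2$ has the same $\mu$-integral as
\[
k\circ\hat f-k=\sum_{j\in\Z}\big(1_E-1_E\circ\hat f\big)\circ S^j .
\]
This integral equals $\int_\A(1_E-1_E\circ\hat f)\,d\hat\mu$, and $\hat f$ preserves $\hat\mu$.
\end{proof}

\subsection{Brouwer theory and foliations of the torus}

We need three classical results.

\begin{theorem}[Brouwer \cite{Bro}]\label{thm:brouwer}
An orientation-preserving homeomorphism of $\R^2$ with a bounded forward orbit has a fixed point.
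\end{theorem}

\begin{theorem}[Le Calvez \cite{LC}]\label{thm:lecalvez}
Let $F\in\cH$ have no fixed point. Then $\T^2$ has an oriented topological foliation such that every leaf $\lambda$ of the lifted foliation is a properly embedded line with $F(\lambda)$ on its left and $F^{-1}(\lambda)$ on its right.
\end{theorem}

\begin{theorem}[Kneser \cite{Kne}; see also {\cite[Chapter I]{HH}}]\label{thm:kneser}
Consider an oriented topological foliation of $\T^2$.
\begin{enumerate}[(i)]
\item If there is no closed leaf, the foliation is a suspension. In particular, the lifted foliation of $\R^2$ has leaf space $\R$.
\item Otherwise, the closed leaves are essential and their union is closed. Each component of its complement is an open annulus bounded by closed leaves, and the lifted foliation of the universal cover of this annulus has leaf space $\R$.
\end{enumerate}
\end{theorem}

For the foliation of Theorem~\ref{thm:lecalvez}, let $\Omega\subset\R^2$ be a connected open union of leaves with leaf space $\R$. We always choose the quotient map $p\colon\Omega\to\R$ to increase towards the left of the leaves. Then
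\begin{equation}\label{eq:monotone}
p(Fz)>p(z)\qquad\text{whenever }z,Fz\in\Omega .
\end{equation}

\subsection{Prime ends and twist curves}\label{sec:prime}

Given an essential simple closed curve $\gamma\subset\A$, let $E^+(\gamma)$ and $E^-(\gamma)$ be the closed regions above and below it. We call $\gamma$ \emph{free} for $F\in\cH$ if $\hat f(\gamma)\cap\gamma=\emptyset$. The curves $\hat f^n(\gamma)$ are then pairwise disjoint and monotonically ordered. We define
\[
U^\pm(\gamma):=\bigcap_{n\in\Z}\hat f^n\big(E^\pm(\gamma)\big),\qquad B(\gamma):=\A\setminus\big(U^+(\gamma)\cup U^-(\gamma)\big),
\]
and omit $\gamma$ when it is understood. These three sets are $\hat f$-invariant. The set $B$ is the increasing union of the annuli between $\hat f^{-n}(\gamma)$ and $\hat f^n(\gamma)$. So it is an essential open annulus, and all its points are wandering. In the sphere $\A\cup\{\pm\infty\}$, the sets $U^+\cup\{+\infty\}$ and $U^-\cup\{-\infty\}$ are nested intersections of closed discs, and hence connected.

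Suppose that $U^+$ and $U^-$ are non-empty. Then the prime end compactification of $B$ is a closed annulus, with one boundary circle for each of $U^\pm$. We use two standard facts about it (see \cite{Mat}). First, a homeomorphism of the sphere taking one such annulus to another extends to their compactifications. Second, an arc in $B$ that converges to a point of $U^\pm$ converges to a point of the corresponding boundary circle, its \emph{ideal endpoint}.

Passing to universal covers, we regard $\wt B$ as the interior of a strip $B^*\cong\R\times[0,1]$ on which $T$ acts by the unit horizontal translation. Let $u\colon B^*\to\R$ be the first coordinate. The map $F$ extends to $B^*$ and commutes with $T$. On the boundary line corresponding to $U^\pm$, the functions $(u\circ F^n-u)/n$ converge uniformly to a constant $\tau^\pm$.

\begin{definition}
A free curve $\gamma$ is a \emph{twist curve} of $F$ if $U^+$ and $U^-$ are non-empty and $\tau^+\tau^-<0$.
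\end{definition}

If $\gamma$ is a twist curve of $F$ and $D\in\cH$, then $\hat d(\gamma)$ is a twist curve of $DFD^{-1}$, with associated sets $\hat d(U^\pm)$.

\section{Existence of twist curves}\label{sec:twist}

Throughout this section, $F\in\cH_\mu$ has no fixed point and $\rho_\mu(F)=0$. We fix a foliation given by Theorem~\ref{thm:lecalvez}. Our goal is the following:

\begin{proposition}\label{prop:twist}
After a change of coordinates in $\SL_2(\Z)$, there are pairwise disjoint twist curves $(c_j)_{j\in\Z}$ of $F$, ordered from bottom to top, and a compact $f$-invariant set $\Lambda^+\subset\T^2$, such that:
\begin{enumerate}[(i)]
\item $\hat\mu(B(c_j))=0$ for every $j$;
\item up to a $\hat\mu$-null set, the preimage of $\Lambda^+$ in $\A$ is $\bigcup_j\big(E^-(c_{2j+1})\setminus E^-(c_{2j})\big)$;
\item $\int_{\Lambda^+}\Delta^1_F\,d\mu>0$.
\end{enumerate}
\end{proposition}

That an unrealized rational rotation vector forces free curves is known; see Kocsard and Koropecki \cite{KK}. We need it in the following form.

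\begin{lemma}
The foliation has a closed leaf.
\end{lemma}

\begin{proof}
Suppose it has none, and let $p\colon\R^2\to\R$ be the quotient map onto the leaf space. Then $\Z^2$ acts freely on the leaf space. By Hölder's theorem, there are a continuous non-decreasing map $h\colon\R\to\R$ and a linear form $\ell$ on $\R^2$, injective on $\Z^2$, such that $\Phi:=h\circ p$ satisfies $\Phi(z+w)=\Phi(z)+\ell(w)$ for all $w\in\Z^2$. The function $\Phi\circ F-\Phi$ is periodic, it is non-negative by \eqref{eq:monotone}, and its integral is $\ell(\rho_\mu(F))=0$. So it vanishes on the support of $\mu$.

Let $z$ lift a recurrent point of this support. Then $\Phi$ is constant on the orbit of $z$, and hence on the neighborhood $V:=\{p(F^{-1}z)<p<p(Fz)\}$ of $z$. By recurrence, $F^nz-w\in V$ for some $n\ge1$ and $w\in\Z^2$. Thus $\ell(w)=0$, so $w=0$. This contradicts $p(F^nz)\ge p(Fz)$.
\end{proof}

We choose coordinates in which the closed leaves have homology class $\pm(1,0)$, and work in $\A$. Every closed leaf $\gamma\subset\A$ is free. Applying Lemma~\ref{lem:flux} to $F^{2n}$ and $E^-(\hat f^{-n}\gamma)$ for all $n\geq1$, we get
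\begin{equation}\label{eq:null}
\hat\mu\big(B(\gamma)\big)=0 .
\end{equation}
Let $\Lambda\subset\A$ be the complement of the union of the annuli $B(\gamma)$, over all closed leaves $\gamma$. This set is closed, and invariant under $\hat f$ and $S$. It contains the support of $\hat\mu$ and all recurrent points of $\hat f$.

Call \emph{cells} the components of the complement in $\A$ of the union of the closed leaves. An orbit in $\Lambda$ meets no closed leaf and is separated by none, so it stays in one cell. The cells are disjoint bounded open sets covering $\Lambda$. By compactness of $\T^2$, only finitely many of them meet $\Lambda$, modulo $S$. We list those that do as $(A_i)_{i\in\Z}$, from bottom to top. Let $\gamma_i$ be the upper boundary of $A_i$, and let $Q_i$ be the closed annulus between $\gamma_{i-1}$ and $\gamma_i$. Then
\[
\Lambda_i:=\Lambda\cap A_i=\Lambda\cap Q_i
\]
is non-empty, compact and $\hat f$-invariant.

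\begin{lemma}\label{lem:drift}
For each $i$ there are a sign $\varepsilon_i=\pm1$ and a number $s>0$ such that, for all large $n$,
\begin{equation}\label{eq:drift}
\varepsilon_i\,\Delta^1_{F^n}(z)\ge sn\qquad\text{whenever } z,\hat f(z),\dots,\hat f^n(z)\in Q_i .
\end{equation}
\end{lemma}

\begin{proof}
The translation $T$ acts freely on the leaf space of $\wt A_i$. So we can choose the quotient map $p\colon\wt A_i\to\R$ with $p\circ T=p+\varepsilon_i$, where $\varepsilon_i=\pm1$. The functions $p\circ F-p$ and $p-\varepsilon_ix$ descend to continuous functions on $\Lambda_i$. By \eqref{eq:monotone}, the first is at least $2s$, for some $s>0$. Hence $\varepsilon_i\int\Delta_F^1\,d\nu\ge2s$ for every $\hat f$-invariant probability measure $\nu$ on $\Lambda_i$.

If \eqref{eq:drift} failed for arbitrarily long orbit segments, a limit of their empirical measures would be an invariant probability measure $\nu$ on $Q_i$ with $\varepsilon_i\int\Delta_F^1\,d\nu\le s$. By Poincaré recurrence $\nu$ would be carried by $\Lambda_i$, a contradiction.
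\end{proof}

Next we transfer these signs to the prime ends. The following lemma is a local variant of a theorem of Matsumoto \cite{Mats} on invariant continua of the annulus.

\begin{lemma}\label{lem:prime}
For the free curve $\gamma_i$, we have $\varepsilon_{i+1}\tau^+>0$ and $\varepsilon_i\tau^->0$.
\end{lemma}

\begin{proof}
The sets $U^+\supset\Lambda_{i+1}$ and $U^-\supset\Lambda_i$ are non-empty, so $\tau^\pm$ are defined. By symmetry it is enough to treat $\tau^+$. Replacing $F$ with $F^{-1}$, or $x$ with $-x$, changes the signs of both $\varepsilon_{i+1}$ and $\tau^+$. So we can assume that $\hat f(\gamma_i)$ lies above $\gamma_i$ and that $\varepsilon_{i+1}=1$.

By truncating an arc from $\gamma_i$ to $\Lambda_{i+1}$, we find an arc $\beta\subset Q_{i+1}$ that meets $\gamma_i$ exactly at its initial point and $U^+$ exactly at its final point. Apart from its final point, $\beta$ lies in $B$. We claim that
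\begin{equation}\label{eq:below}
\hat f^{-n}(\beta)\subset E^-(\gamma_{i+1}),\qquad\forall n\ge0 .
\end{equation}
If $\hat f$ moves $\gamma_{i+1}$ up, this holds because $E^-(\gamma_{i+1})$ is backward invariant. If $\hat f$ moves $\gamma_{i+1}$ down, then $E^-(\gamma_{i+1})$ is forward invariant and contains $E^-(\gamma_i)$. So it contains the invariant set $\overline B\supset\beta$, and \eqref{eq:below} holds again.

Let $b$ be a lift of $\beta$, with ideal endpoint $\xi$. The arc $F^{-n}(b)$ starts below $\wt\gamma_i$ and ends above it. Let $b_n$ be its final sub-arc, starting from its last point on $\wt\gamma_i$. By \eqref{eq:below} and the forward invariance of $E^+(\gamma_i)$, the arcs $b_n,F(b_n),\dots,F^n(b_n)$ all lie in $\wt Q_{i+1}$. Since $F^n(b_n)\subset b$, Lemma~\ref{lem:drift} gives
\[
b_n\subset\{x\le \textstyle\max_bx-sn\}
\]
for large $n$. Therefore there is an integer $C$, independent of $n$, with the following property: for $k:=\lfloor sn\rfloor-C$, the arc $b_n$ is disjoint from $T^{-k}(b)$ and starts to the left of it along $\wt\gamma_i$.

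Now consider the part of $B^*$ above $\wt\gamma_i$. There, the region between $b$ and $T(b)$ has compact closure. So $u\le C'-k$ on the left of $T^{-k}(b)$, for some constant $C'$. The ideal endpoint of $b_n$ is $F^{-n}(\xi)$, whence $u(F^{-n}\xi)\le C'-k$. It follows that $\tau^+\ge s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twist}]
By \eqref{eq:drift}, cells that differ by a power of $S$ have the same sign. Let $\Lambda^\pm\subset\T^2$ be the projection of the union of the sets $\Lambda_i$ with $\varepsilon_i=\pm1$. These two compact invariant sets are disjoint, and their union has full measure. Again by \eqref{eq:drift}, we have $\pm\int_{\Lambda^\pm}\Delta_F^1\,d\mu>0$ whenever $\mu(\Lambda^\pm)>0$. Since $\rho_\mu(F)=0$, both sets have positive measure. This proves (iii), and shows that the periodic sequence $(\varepsilon_i)$ takes both values.

Let $(c_j)$ list the curves $\gamma_i$ for which $\varepsilon_i\ne\varepsilon_{i+1}$, with $j$ odd when $\varepsilon_i=1$. They are twist curves by Lemma~\ref{lem:prime}. Property (i) is \eqref{eq:null}, and (ii) holds because $\hat\mu$ is carried by $\Lambda$.
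\end{proof}

\section{Linked annuli and fixed points}\label{sec:linked}

No invariant measure is involved in this section. Let $\gamma$ and $\gamma'$ be twist curves of $F\in\cH$ and $F'\in\cH$, respectively. The objects attached to $(F',\gamma')$ in \S\ref{sec:prime} carry a prime.

\begin{proposition}\label{prop:linked}
Suppose that
\begin{equation}\label{eq:cross}
U^+\cap U'^-\neq\emptyset\qquad\text{and}\qquad U^-\cap U'^+\neq\emptyset .
\end{equation}
Then, for every large $m$, the map $W:=F'^mF^m$ has a fixed point and is not the identity.
\end{proposition}

The idea is that $F^m$ stretches an arc crossing $B$ along $B$, so that a piece of the image crosses $B'$. Then $F'^m$ does the same with the roles exchanged. If we can keep these pieces in a fixed region of the plane, we obtain a bounded orbit of $W$.

We begin with some terminology. A \emph{crossing arc} of $\wt B$ is an open arc in $\wt B$ whose closure in $\R^2$ is a compact arc with one endpoint in $\wt U^-$ and the other in $\wt U^+$. Its closure in $B^*$ joins the two boundary lines. So it separates $\wt B$ into a left part and a right part, and pairwise disjoint crossing arcs are totally ordered from left to right.

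Put $\gamma'_n:=\hat f'^n(\gamma')$. By \eqref{eq:cross}, each of the connected sets $U^\pm\cup\{\pm\infty\}$ has points on both sides of $\gamma'_n$. Hence $\gamma'_n$ meets both $U^+$ and $U^-$. As these two sets are closed and disjoint, the components of $\wt\gamma'_n\cap\wt B$ include at least one crossing arc, and only finitely many modulo $T$.

\begin{lemma}\label{lem:bounded}
The functions $u$ and $u'$ are bounded on each component $R$ of $\wt B\cap\wt B'$.
\end{lemma}

\begin{proof}
Fix a crossing arc $\ell\subset\wt\gamma'$ of $\wt B$. For all $j\in\Z$ and $n\neq0$, some crossing arc contained in $\wt\gamma'_n$ lies between $T^j\ell$ and $T^{j+1}\ell$. So a compact path in $\wt B$ from $T^j\ell$ to $T^{j+1}\ell$ meets every $\wt\gamma'_n$, and cannot be contained in $\wt B'$. Thus $R$ meets at most one translate of $\ell$. It then lies between $T^{j-1}\ell$ and $T^{j+1}\ell$ for some $j$, where $u$ is bounded. The argument for $u'$ is symmetric.
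\end{proof}

\begin{lemma}\label{lem:gate}
There is a component $R$ of $\wt B\cap\wt B'$ with the following property. If $L>\sup_R|u|$, then every compact arc $\sigma\subset\wt B$ from $\{u\le-L\}$ to $\{u\ge L\}$ contains a crossing arc of $\wt B'$ that lies in $R$.
\end{lemma}

\begin{proof}
Let $\cK$ be the set of components of $\wt\gamma'\cap\wt B$, and let $\cK_0\subset\cK$ consist of the crossing arcs of $\wt B$. Each $\kappa\in\cK$ lies in one component of $\wt B\cap\wt B'$, and cuts $\wt B$ into two parts. We make two observations.
\begin{enumerate}[(a)]
\item Two points of $\wt B\setminus\wt\gamma'$ are separated in $\wt B$ by finitely many $\kappa\in\cK$. The number of these is odd if and only if the points lie on opposite sides of $\wt\gamma'$ in $\R^2$. To see this, straighten $\wt\gamma'$ by a homeomorphism of the plane, and join the points in $\wt B$ by a polygonal path transverse to $\wt\gamma'$.
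\item If $\kappa\notin\cK_0$, its two ideal endpoints lie on the same boundary line of $B^*$. So one of the two parts of $\wt B\setminus\kappa$ lies in the convex hull of the closure of $\kappa$ in $\R\times[0,1]$. This part contains no crossing arc, and $|u|\le\sup_\kappa|u|$ on it.
\end{enumerate}

We first find a component containing an odd number of arcs of $\cK_0$. Since $\cK_0$ is finite modulo $T$, Lemma~\ref{lem:bounded} shows that each component contains finitely many of these arcs. So, modulo $T$, only finitely many pairs of arcs of $\cK_0$ lie in a common component. We can therefore choose $n\geq1$ such that every such pair is joined, within its component, by a path avoiding $\wt\gamma'_n\cup\wt\gamma'_{-n}$. Take crossing arcs $\ell^\pm\subset\wt\gamma'_{\pm n}$ of $\wt B$. By (a) and (b), an odd number of arcs of $\cK_0$ lie between $\ell^-$ and $\ell^+$. By the choice of $n$, if one arc of $\cK_0$ lies between them, so do all the arcs of $\cK_0$ in the same component. Hence some component $R$ contains an odd number of arcs of $\cK_0$.

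Now let $\sigma$ be as in the statement. Its endpoints lie outside $R$. They are separated by every arc of $\cK_0$ contained in $R$ and, by (b), by no other arc of $\cK$ contained in $R$. Only finitely many components $\sigma_1,\dots,\sigma_k$ of $\sigma\cap R$ meet $\wt\gamma'$. They are open sub-arcs of $\sigma$ with endpoints in $\wt U'^-\cup\wt U'^+$, and the rest of $\sigma$ avoids $\wt\gamma'\cap R$. So, for some $i$, the endpoints of $\sigma_i$ are separated by an odd number of arcs $\kappa\subset R$. No other arc of $\cK$ meets $\overline{\sigma_i}$. By (a), these endpoints lie on opposite sides of $\wt\gamma'$, and so $\sigma_i$ is a crossing arc of $\wt B'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linked}]
Let $R$ be given by Lemma~\ref{lem:gate}, and let $R'$ be given by the same lemma with the two annuli exchanged. Fix $L$ larger than the suprema of $|u|$ and $|u'|$ on $R\cup R'$. For large $m$, the map $F^m$ moves every point of one boundary line of $B^*$ more than $2L$ to the right, and every point of the other more than $2L$ to the left. The same holds for $F'^m$ on $B'^*$.

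Let $\alpha\subset R'$ be a crossing arc of $\wt B$. Then $F^m(\alpha)$ has one ideal endpoint in $\{u<-L\}$ and the other in $\{u>L\}$. By Lemma~\ref{lem:gate}, it contains the closure of a crossing arc $\alpha'\subset R$ of $\wt B'$. Likewise, $F'^m(\alpha')$ contains the closure of a crossing arc of $\wt B$ that lies in $R'$. A first arc $\alpha_0\subset R'$ is obtained by applying the exchanged lemma to a long sub-arc of $\wt\gamma'$. By induction we get arcs $\alpha_k\subset R'$ and $\alpha'_k\subset R$ such that
\[
\overline{\alpha'_k}\subset F^m(\alpha_k),\qquad\overline{\alpha_{k+1}}\subset F'^m(\alpha_k'),\qquad\forall k\ge0,
\]
the closures being taken in $\R^2$.

The compact arcs $W^{-k}(\overline{\alpha_k})$ are nested, so they have a common point $z$. For every $k\ge0$, the point $W^k(z)$ belongs to $\alpha_k\cap F^{-m}(\alpha'_k)$, and hence to
\[
Z:=\big\{\zeta\in B^*:\ |u(\zeta)|\le L,\ |u(F^m\zeta)|\le L\big\}.
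\]
The set $Z$ is compact, and it misses the boundary lines by the choice of $m$. So it is a compact subset of $\wt B\subset\R^2$. By Theorem~\ref{thm:brouwer}, $W$ has a fixed point.

Finally, $\alpha_0$ lies in $\wt B'$ but $F^m(\alpha_0)$ does not, since it contains the endpoints of $\alpha'_0$. As $F'$ preserves $\wt B'$, we conclude that $W\ne\id$.
\end{proof}

\section{The measure-preserving case}\label{sec:proof}

In this section we combine Propositions~\ref{prop:twist} and~\ref{prop:linked}. Let $\cG<\cH_\mu$ be a subgroup, and suppose that
\[
\cN:=\cG\cap\ker\rho_\mu
\]
acts freely on $\R^2$.

\begin{lemma}\label{lem:layers}
For each $F\in\cN\setminus\{\id\}$ there are a line $V_F\subset\R^2$ through the origin and a probability measure $\mu_F\ll\mu$ such that every $D\in\cG$ with $\rho_\mu(D)\in V_F$ has the following properties:
\begin{enumerate}[(i)]
\item $d$ preserves $\mu_F$;
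\item $\rho_\nu(D)\in V_F$ for every $d$-invariant probability measure $\nu\ll\mu$.
\end{enumerate}
Moreover, the vector $\rho_{\mu_F}(F)$ spans $V_F$.
\end{lemma}

\begin{proof}
We use the coordinates and notation of Proposition~\ref{prop:twist}. Let $V_F$ be the horizontal axis, and let $\mu_F$ be the normalized restriction of $\mu$ to $\Lambda^+$.

Fix $j\in\Z$, and write $E=E^-(c_j)$ and $U^\pm=U^\pm(c_j)$. Up to $\hat\mu$-null sets, $E$ equals $U^-$ and its complement equals $U^+$. If $\rho_\mu(D)$ is horizontal, Lemma~\ref{lem:flux} gives
\[
\hat\mu\big(U^+\cap\hat d(U^-)\big)=\hat\mu\big(U^-\cap\hat d(U^+)\big).
\]
Suppose this number is positive. Then \eqref{eq:cross} holds for the twist curves $c_j$ of $F$ and $\hat d(c_j)$ of $DFD^{-1}\in\cN$. By Proposition~\ref{prop:linked}, some non-trivial element of $\cN$ has a fixed point, contrary to our assumption. Therefore $\hat d(E)=E$ up to a $\hat\mu$-null set.

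Since this holds for every $j$, property (i) follows from Proposition~\ref{prop:twist}(ii). Property (ii) follows from Lemma~\ref{lem:flux} applied to $\nu$. Taking $D=F$, we see that $\rho_{\mu_F}(F)\in V_F$, and this vector is non-zero by Proposition~\ref{prop:twist}(iii).
\end{proof}

\begin{proposition}\label{prop:abelian}
Suppose that $\cN\neq\{\id\}$. Then the line $V:=V_F$ does not depend on $F$, and the group $\cG_V:=\{D\in\cG:\rho_\mu(D)\in V\}$ is abelian.
\end{proposition}

\begin{proof}
Let $F,F'\in\cN\setminus\{\id\}$. Lemma~\ref{lem:layers}(ii) for $F$, with $D=F'$ and $\nu=\mu_{F'}$, shows that $\rho_{\mu_{F'}}(F')\in V_F$. So $V_{F'}=V_F$.

Now let $F$ be the commutator of two elements of $\cG_V$. Then $F\in\cN$. If $F\neq\id$, Lemma~\ref{lem:layers}(i) shows that $\rho_{\mu_F}$ is a homomorphism from $\cG_V$ to $\R^2$. So it vanishes on $F$, which contradicts the last assertion of that lemma.
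\end{proof}

Theorem~\ref{thm:plane} is the case $\cG=\cN$ of this proposition. We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ be a $G$-invariant probability measure. Let $\wt G$ be the group of all lifts to $\R^2$ of elements of $G$, and put $\cG:=\wt G\cap\cH$. An element of $\cN$ with a fixed point projects to the identity of $\T^2$. It is thus a translation with zero mean, and hence trivial. So $\cN$ acts freely.

Let $M\in\wt G$ lift $g\in G$. If $g\neq\id$, its Lefschetz number $2-\operatorname{tr}A_M$ vanishes. So all the matrices $A_M$ are unipotent. We claim there is a line $V$, invariant under all of them, for which $\cG_V=\{D\in\cG:\rho_\mu(D)\in V\}$ is abelian.

If $\cN$ is trivial, then $\cG$ embeds in $\R^2$. In this case we take any invariant line, which exists by Kolchin's theorem. Otherwise, we take the line of Proposition~\ref{prop:abelian}. To see that it is invariant, fix $F\in\cN\setminus\{\id\}$. By \eqref{eq:conj}, the map $MFM^{-1}$ belongs to $\cN$. Its projection preserves $g_*\mu_F\ll\mu$, so Lemma~\ref{lem:layers}(ii) gives
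\[
A_M\,\rho_{\mu_F}(F)=\rho_{g_*\mu_F}(MFM^{-1})\in V .
\]
This proves the claim.

Being unipotent, the matrices $A_M$ act trivially on $V$ and on $\R^2/V$. In particular, they commute. Put $b(M):=\int P_M\,d\mu$. The invariance of $\mu$ gives $b(MM')=b(M)+A_Mb(M')$. Hence
\[
M\longmapsto\big(A_M,\ b(M)\bmod V\big)
\]
is a homomorphism from $\wt G$ to an abelian group. Its kernel is the abelian group $\cG_V$. Therefore $\wt G$ is metabelian, and so is its quotient $G$.
\end{proof}

\begin{remark}\label{rem:surfaces}
A free measure-preserving action on the Klein bottle lifts to a free action on $\T^2$ that preserves orientation and a probability measure. So the acting group is metabelian in this case too.

If $G$ acts freely on a closed surface with $\chi\ne0$, then $G$ is finite. Indeed, the matrix of Lefschetz numbers $\big(L(g^{-1}h)\big)_{g,h\in G}$ is $\chi$ times the identity. On the other hand, its rank is at most the sum of the squares of the Betti numbers.
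\end{remark}

\section{Free actions of wreath products and free groups}\label{sec:examples}

In this section we prove Theorem~\ref{thm:examples}.

\subsection{Proof of part (i)}

Let $Q=\Z^k$. Start with a free action of $Q$ on $\R/\Z$ by rotations and blow up one orbit, as in Denjoy's construction. We get a free action with an invariant Cantor set $C$, whose gaps are permuted freely. On each gap choose an increasing coordinate $t\in\R$, in such a way that $Q$ respects these coordinates.

To a continuous function $\psi\colon C\to\R$ we associate a map $h_\psi$ of $\T^2$. For $y\in C$, put $h_\psi(x,y):=(x+\psi(y),y)$. Over a gap $(a,b)$, write $\delta:=\psi(b)-\psi(a)$ and put
\[
h_\psi(x,t):=\big(x+\psi(a)+\max\{t+\delta,0\}-\max\{t,0\},\ t+\delta\big).
\]
Over this gap the horizontal displacement lies between $\psi(a)$ and $\psi(b)$. It equals $\psi(a)$ near $a$ and $\psi(b)$ near $b$. Since the lengths of the gaps tend to zero, $h_\psi$ is continuous. We have $h_{\psi+\psi'}=h_\psi h_{\psi'}$, so $h_\psi$ is a homeomorphism. It is homotopic to the identity through the maps $h_{s\psi}$, $0\le s\le1$.

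Let $Q$ act on $\T^2$ by $q(x,y):=(x,qy)$. Then $qh_\psi q^{-1}=h_{\psi\circ q^{-1}}$. If $q$ is non-trivial, then $h_\psi q$ has no fixed point, because $q$ fixes no point of $C$ and no gap. If $\psi$ takes no integer value, then $h_\psi$ has no fixed point either. Indeed, it is a non-trivial rotation over $C$ and over the gaps with $\delta=0$, and it changes $t$ over the other gaps.

It remains to find continuous functions $\varphi_1,\dots,\varphi_k$ on $C$ such that no non-trivial finite combination $\sum n_{i,q}\,\varphi_i\circ q$, with $n_{i,q}\in\Z$, takes an integer value. For a given family of coefficients, this condition is open in $C^0(C,\R)^k$.

It is also dense. Take a clopen partition of $C$ so fine that, for each $y\in C$, the finitely many points $qy$ involved lie in distinct atoms. Then approximate the $\varphi_i$ by functions that are constant on atoms, with values that are rationally independent together with $1$.

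By Baire's theorem, the required functions exist. The group generated by $Q$ and $h_{\varphi_1},\dots,h_{\varphi_k}$ is then isomorphic to $\Z^k\wr\Z^k$ and acts freely. By the Magnus embedding \cite{Mag}, it contains the free metabelian group of rank $k$.\qed

\subsection{Proof of part (ii)}

Let $\Gamma<\SL_2(\R)$ be a Schottky group of rank two, so that no non-trivial element has eigenvalue $1$. Since $\Gamma$ is countable, there is $\lambda>1$ such that no non-trivial element has an eigenvalue in $\lambda^{\Z}$. The linear action of $\Gamma$ descends to the torus $(\R^2\setminus\{0\})/\lambda^{\Z}$, and it is free by the choice of $\lambda$. This action is real-analytic, and its elements are homotopic to the identity because $\SL_2(\R)$ is connected.\qed

\end{document}
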